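\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\numberwithin{equation}{section}

\title{Plane Curves with Many Tacnodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $d$ divisible by $40$ we construct a reduced complex plane curve of degree $d$ with $\frac{17}{80}d^2-\frac25 d$ tacnodes. Asymptotically, this is more than $95\%$ of the number allowed by Miyaoka's inequality.
\end{abstract}

\section{Introduction}

This paper concerns the open problem of how many tacnodes, i.e.\ singularities of type $A_3$, a plane curve of given degree can have. Let $t(d)$ be the maximal number of tacnodes on a reduced curve of degree $d$ in $\PP^2(\CC)$ whose only singularities are nodes and tacnodes. Our result is the following.

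\medskip\noindent
{\bf Theorem~\ref{thm-main}.} {\sl
(a) For every positive $d$ divisible by $40$ there is a reduced plane curve of degree $d$ with exactly $\frac{17}{80}d^2-\frac25d$ tacnodes, $\frac25 d$ nodes and no other singularities.\\
(b) The sequence $t(d)/d^2$ converges, and
$$\frac{17}{80}\le\lim_{d\to\infty}\frac{t(d)}{d^2}\le\frac29 .$$}

\noindent
The new part is the lower bound $17/80=0.2125$. The upper bound $2/9=0.2222\ldots$ is known, and we do not determine the exact value of the limit.

The existence problem for plane curves with prescribed singularities is completely solved for nodes, but it is open already for cusps and for tacnodes (see the survey \cite{GS}). Hirzebruch \cite{Hz} and Ivinskis \cite{Iv} deduced from Miyaoka's inequality \cite{Miy} that a reduced curve of even degree $d\ge6$ with $\nu$ nodes, $\tau$ tacnodes and no other singularities satisfies
\begin{equation}\label{eq-HI}
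\frac92\,\nu+\frac{45}{4}\,\tau\le\frac{d(5d-6)}{2}.
\end{equation}
This is the source of the constant $2/9$ (see \cite[\S1.3]{GS}, and \cite{La} for a generalization). Sufficient conditions for the existence of irreducible curves with tacnodes are given in \cite{Ro}.

Curves with very many singularities are usually produced by coverings. Four pairwise bitangent conics \cite{Na} form an octic with $12$ tacnodes, and its general pull-backs have $\frac{3}{16}d^2$ tacnodes. Hirano \cite{Hi} obtained curves with many cusps by iterating Kummer coverings branched along three tangent lines, and the method was later refined (see \cite{CPS}). Applied to a conic, with coverings of exponent four, Hirano's iteration gives $\frac45(16^j-1)$ tacnodes in degree $2\cdot4^j$, hence the constant $1/5$. We know of no larger constant in the published literature.

Instead of Kummer coverings we use symmetric squares of rational functions. These self-maps of $\PP^2$ are familiar from complex dynamics (\cite{Ue}, \cite{GHK}), and the use of functions with few critical values to create singularities goes back to Chmutov \cite{Ch}. The branch locus of our maps is contained in a conic and four of its tangents, and we pull back a quintic that consists of another conic and three of its tangents. The tacnodes, the nodes and one contact point of this quintic account for the constant $1/5$. The remaining $1/80$ comes from three \emph{smooth} points of the quintic. They lie where a branch line of order four crosses a branch line of order two, and they impose no condition on the quintic.

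In Sect.~\ref{sect-sym} we describe the maps. In Sect.~\ref{sect-preimage} we count the singularities of the preimage of a curve in suitable position and exhibit the quintic. Sect.~\ref{sect-main} contains the proof of Theorem~\ref{thm-main}.

\medskip\noindent
{\em Conventions:} The ground field is $\CC$. Curves may be reducible, and local coordinates are analytic. A node (resp.\ a tacnode) is a union of two smooth branches with intersection multiplicity one (resp.\ two).

\section{Symmetric squares of rational functions}\label{sect-sym}

We identify $\PP^2$ with the symmetric square of $\PP^1$ and write its points as unordered pairs $\{x,y\}$. The functions $s=x+y$ and $p=xy$ are affine coordinates on it. The quotient map $\pi:\PP^1\times\PP^1\to\PP^2$ is a double cover branched along the conic
$$K=\bigl\{\{x,x\}:x\in\PP^1\bigr\},$$
whose affine equation is $s^2=4p$. For $c\in\PP^1$, the set $\Lambda_c=\bigl\{\{c,y\}:y\in\PP^1\bigr\}$ is the tangent line to $K$ at $\{c,c\}$.

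A rational function $\varphi:\PP^1\to\PP^1$ of degree $m$ induces a finite morphism
$$\Phi:\PP^2\to\PP^2,\qquad \{x,y\}\mapsto\{\varphi(x),\varphi(y)\}.$$
For general $c$ the divisor $\Phi^*\Lambda_c$ is the sum of the $m$ lines $\Lambda_x$ with $\varphi(x)=c$. Hence $\Phi$ is given by forms of degree $m$.

\begin{lem}\label{lem-local}
a) Let $x\ne y$. The preimages of $\{x,y\}$ under $\Phi$ correspond bijectively to the pairs $(x',y')\in\varphi^{-1}(x)\times\varphi^{-1}(y)$. If $\varphi$ has ramification indices $a$ and $b$ at $x'$ and $y'$, then in suitable local coordinates
$$\Phi(u,v)=(u^a,v^b),$$
where $\Lambda_x=\{u=0\}$ and $\Lambda_y=\{v=0\}$ on the target.\\
b) Suppose that $x$ is not a critical value of $\varphi$. Then the preimage of $\{x,x\}$ consists of $m$ points at which $\Phi$ is a local isomorphism and $\binom m2$ points at which, in suitable local coordinates,
$$\Phi(u,v)=(u^2,v),$$
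where $K=\{u=0\}$ on the target.
\end{lem}

\begin{proof}
We have $\Phi\circ\pi=\pi\circ(\varphi\times\varphi)$, and $\pi$ is a local isomorphism off the diagonal. This gives a).

In b) the preimages are the pairs $\{x',x''\}$ with $x',x''\in\varphi^{-1}(x)$. If $x'=x''$, then $\Phi$ is locally the symmetric square of an isomorphism of discs, so it is a local isomorphism. If $x'\neq x''$, then both $\pi$ and $\varphi\times\varphi$ are local isomorphisms at $(x',x'')$. Thus $\Phi$ has the same local form as $\pi$ at $(x,x)$.
\end{proof}

The functions we need are Latt\`es-type maps (cf.\ \cite{Mil}) followed by a map of degree two.

\begin{lem}\label{lem-function}
Let $c_0,c_1,c_2,c_3\in\PP^1$ be distinct, and let $m$ be a positive multiple of $8$. There is a rational function $\varphi$ of degree $m$, unramified over $\PP^1\setminus\{c_0,\dots,c_3\}$, such that
\begin{itemize}
\item $\varphi^{-1}(c_0)$ consists of $m/4$ points of ramification index $4$;
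\item each of $\varphi^{-1}(c_1)$ and $\varphi^{-1}(c_2)$ consists of $m/2$ points of index $2$;
\item $\varphi^{-1}(c_3)$ consists of $m/4-2$ points of index $2$ and $m/2+4$ points of index $1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\psi$ be a rational function of degree two with critical values $c_0$ and $c_1$. Write
$$\psi^{-1}(c_0)=\{e_0\},\qquad \psi^{-1}(c_2)=\{e_1,e_2\},$$
and choose $e_3\in\psi^{-1}(c_3)$. Let $E\to\PP^1$ be the double cover branched at $e_0,\dots,e_3$. We take the point over $e_3$ as the origin of the elliptic curve $E$, so that the cover is the quotient by $\pm1$.

Write $E=\CC/(\ZZ+\ZZ\omega)$ and put $E'=\CC/(2\ZZ+\frac m4\ZZ\omega)$. The natural isogeny $E'\to E$ has degree $m/2$. Its kernel contains $E'[2]$, because $8$ divides $m$. It induces a map
$$\lambda:\PP^1=E'/\pm1\longrightarrow E/\pm1=\PP^1$$
of degree $m/2$. Since the isogeny is unramified, $\lambda$ has index $2$ at the class of $z\in E'$ if $z\notin E'[2]$ and the image of $z$ lies in $E[2]$. At all other points it has index $1$.

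Therefore each of the fibres of $\lambda$ over $e_0,e_1,e_2$ consists of $m/4$ points of index $2$. The fibre over $e_3$ consists of four points of index $1$ and $m/4-2$ points of index $2$, and all other fibres are unramified. The function $\varphi=\psi\circ\lambda$ has the required properties.
\end{proof}

\section{Counting tacnodes on the preimage of a curve}\label{sect-preimage}

Given four distinct points $c_0,\dots,c_3\in\PP^1$, we put
$$B=K\cup\Lambda_{c_0}\cup\Lambda_{c_1}\cup\Lambda_{c_2}\cup\Lambda_{c_3}.$$
The singular points of $B$ are the ten points $\{c_j,c_k\}$ with $0\le j\le k\le3$.

\begin{df}
Let $C$ be a reduced plane curve whose only singularities are nodes and tacnodes. We call $C$ \emph{adapted} to $(c_0,\dots,c_3)$ if it contains the three points $\{c_0,c_1\}$, $\{c_0,c_2\}$, $\{c_0,c_3\}$, and every point $P\in C\cap B$ is of one of the following types.
\begin{itemize}
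\item[(T0)] Both $C$ and $B$ are smooth at $P$, and they meet transversally.
\item[(T1)] $P\in K$, both $C$ and $B$ are smooth at $P$, and they meet with multiplicity $4$.
\item[(T2)] $P\in K$ is a smooth point of $B$ and a node of $C$, with both branches transversal to $B$.
\item[(T3)] $P\in\Lambda_{c_1}\cup\Lambda_{c_2}$ is a smooth point of $B$ and a node of $C$, with both branches transversal to $B$.
\item[(T4)] $P=\{c_0,c_j\}$ with $j\ne0$, and $C$ is smooth at $P$ and transversal to $\Lambda_{c_0}$ and to $\Lambda_{c_j}$.
\end{itemize}
\end{df}

\begin{pro}\label{pro-count}
Let $C$ be an adapted curve of degree $e$. Suppose that it has $\tau$ tacnodes, $\nu$ nodes outside $B$, and $n_j$ points of type (T$j$) for $j=1,2,3$. Let $\Phi$ be the symmetric square of the function from Lemma~\ref{lem-function}. Then $\Phi^*C$ is a reduced curve of degree $em$. Its singularities are $\nu m^2+n_2m$ nodes and
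\begin{equation}\label{eq-count}
\tau m^2+(n_1+n_2)\binom m2+n_3\,\frac{m^2}{2}+\frac m4\Bigl(\frac{5m}{4}-2\Bigr)
\end{equation}
tacnodes.
\end{pro}

\begin{proof}
By Lemma~\ref{lem-local}.a, the map $\Phi$ is unramified of degree $m^2$ over $\PP^2\setminus B$. Over this set $\Phi^*C$ therefore has $\tau m^2$ tacnodes, $\nu m^2$ nodes and no other singularities. We examine the points $P\in C\cap B$ in the coordinates of Lemma~\ref{lem-local}.

\smallskip\noindent
(T0) Locally $B=\{u=0\}$ and $C=\{v=g(u)\}$. At every preimage of $P$ the curve $\Phi^*C$ is given by $v=g(u^a)$ for some $a\geq1$, so it is smooth.

\smallskip\noindent
(T1) Locally $C=\{u=v^4h(v)\}$ with $h(0)\ne0$. The curve $\Phi^*C$ is smooth at the $m$ unramified preimages of $P$. At the other $\binom m2$ preimages it is given by $u^2=v^4h(v)$, which is a tacnode.

\smallskip\noindent
(T2) The branches of $C$ are $v=g_1(u)$ and $v=g_2(u)$, where $g_1-g_2$ has a simple zero at $u=0$. The $m$ unramified preimages of $P$ are nodes. At each of the other $\binom m2$ preimages we obtain the smooth branches $v=g_1(u^2)$ and $v=g_2(u^2)$. They meet with multiplicity two, so they form a tacnode.

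\smallskip\noindent
(T3) Here $P=\{c_j,y\}$, where $j\in\{1,2\}$ and $y$ is not a critical value of $\varphi$. Thus $P$ has $\frac m2\cdot m$ preimages, and $\Phi(u,v)=(u^2,v)$ at each of them. As in the previous case, all of them are tacnodes.

\smallskip\noindent
(T4) Locally $\Lambda_{c_0}=\{u=0\}$, $\Lambda_{c_j}=\{v=0\}$ and $C=\{v=u\,h(u)\}$ with $h(0)\neq0$. Consider a preimage $\{x',y'\}$ with $\varphi(x')=c_0$ and $\varphi(y')=c_j$, and let $b\in\{1,2\}$ be the index of $\varphi$ at $y'$. There $\Phi^*C$ is given by
$$v^b=u^4h(u^4).$$
This is a smooth point if $b=1$ and a tacnode if $b=2$. There are $m/4$ choices for $x'$. Over $c_1,c_2,c_3$ together there are
$$\frac m2+\frac m2+\Bigl(\frac m4-2\Bigr)=\frac{5m}4-2$$
points $y'$ of index two. This gives the last term of \eqref{eq-count}.

\smallskip
We have found all singular points of the divisor $\Phi^*C$. There are finitely many, so it is reduced.
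\end{proof}

We now define the quintic. Let $Q$ be the smooth conic, and let $\ell_{-2},\ell_0,\ell_2$ be the lines, with affine equations
\begin{equation}\label{eq-quintic}
Q:\ s^2-4p+4=0,\qquad \ell_k:\ p-ks+k^2-1=0 .
\end{equation}
In terms of $x$ and $y$ these equations read
\begin{equation}\label{eq-quintic-xy}
Q:\ (x-y)^2=-4,\qquad \ell_k:\ (x-k)(y-k)=1 .
\end{equation}

\begin{lem}\label{lem-quintic}
The quintic $C=Q\cup\ell_{-2}\cup\ell_0\cup\ell_2$ is adapted to
$$c_0=\frac1{\sqrt3},\qquad c_1=\sqrt3,\qquad c_2=\frac1{\sqrt3}+2i,\qquad c_3=\frac1{\sqrt3}-2i .$$
In the notation of Proposition~\ref{pro-count}, it has $\tau=3$, $\nu=0$ and $(n_1,n_2,n_3)=(1,2,1)$.
\end{lem}

\begin{proof}
On the line $\ell_k$ we have
\begin{equation}\label{eq-restriction}
s^2-4p+4=(s-2k)^2 .
\end{equation}

\noindent
{\sl Claim 1. The singularities of $C$ are the three tacnodes $\{k+i,k-i\}$, where $k\in\{-2,0,2\}$, and the three nodes $\{1,1\}$, $\{-1,-1\}$, $\{\sqrt3,-\sqrt3\}$.}

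\noindent
By \eqref{eq-restriction}, the line $\ell_k$ is tangent to $Q$ at $(s,p)=(2k,k^2+1)$, which is the point $\{k+i,k-i\}$. For $k\ne l$, the lines $\ell_k$ and $\ell_l$ meet at $(s,p)=(k+l,kl+1)$. This gives the three distinct points listed as nodes, and by \eqref{eq-restriction} none of them lies on $Q$.

\smallskip\noindent
{\sl Claim 2. The set $C\cap K$ consists of one point of type (T1), two of type (T2) and two of type (T0).}

\noindent
The conics $Q$ and $K$ have no common affine point, and $\{\infty,\infty\}$ is the only point of $K$ at infinity. By B\'ezout's theorem they meet there with multiplicity $4$. No line $\ell_k$ contains this point, since the coefficient of $p$ in its equation is nonzero.

By \eqref{eq-restriction}, the line $\ell_k$ meets $K$ transversally at $\{k+1,k+1\}$ and $\{k-1,k-1\}$. In this way we obtain the nodes $\{1,1\}$, $\{-1,-1\}$ and the smooth points $\{3,3\}$, $\{-3,-3\}$ of $C$. None of $\infty,\pm1,\pm3$ is among the $c_j$, so $B$ is smooth at all five points. In particular $C$ contains no point $\{c_j,c_j\}$.

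\smallskip\noindent
{\sl Claim 3. The curve $C$ contains $\{c_0,c_j\}$ for $j=1,2,3$. It does not contain $\{c_1,c_2\}$, $\{c_1,c_3\}$ or $\{c_2,c_3\}$.}

\noindent
We use \eqref{eq-quintic-xy}. We have $\{c_0,c_1\}\in\ell_0$ and $\{c_0,c_2\},\{c_0,c_3\}\in Q$. For $j=2,3$, the difference $c_1-c_j$ has nonzero real part, and $(c_1-k)(c_j-k)$ is not real. Hence $\{c_1,c_j\}\notin C$. Finally, $(c_2-c_3)^2=-16$ and $(c_2-k)(c_3-k)=(c_0-k)^2+4>1$, so $\{c_2,c_3\}\notin C$.

\smallskip
It remains to consider the lines $\Lambda_{c_j}$. Each of them meets $Q$ in the two distinct points $\{c_j,c_j\pm2i\}$. It also differs from every $\ell_k$, because $\ell_k$ is not tangent to $K$. So it is transversal to every component of $C$. By Claim~1, the only singular point of $C$ on these four lines is the node $\{\sqrt3,-\sqrt3\}\in\Lambda_{c_1}$. Since $-\sqrt3$ is not among the $c_j$, this node is of type (T3). By Claims~2 and~3, the three points $\{c_0,c_j\}$ with $j\neq0$ are of type (T4), and all remaining points of $C$ on the four lines are of type (T0).
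\end{proof}

\section{Counting tacnodes on plane curves}\label{sect-main}

To pass from multiples of $40$ to arbitrary degrees we use a standard observation.

\begin{lem}\label{lem-monotone}
For all $d,m\geq1$ we have $t(d+1)\ge t(d)$ and $t(md)\ge m^2\,t(d)$.
\end{lem}

\begin{proof}
Let $C$ be a curve that attains $t(d)$. Adding a general line to $C$ creates only nodes, which gives the first inequality. For the second, choose coordinates such that $C$ meets the three coordinate lines transversally and avoids their intersection points. The preimage of $C$ under $(z_0:z_1:z_2)\mapsto(z_0^m:z_1^m:z_2^m)$ is smooth along the coordinate lines. Elsewhere it is an unramified cover of degree $m^2$ of the corresponding part of $C$.
\end{proof}

\begin{thm}\label{thm-main}
(a) For every positive $d$ divisible by $40$ there is a reduced plane curve of degree $d$ with exactly $\frac{17}{80}d^2-\frac25d$ tacnodes, $\frac25 d$ nodes and no other singularities.\\
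(b) The sequence $t(d)/d^2$ converges, and
$$\frac{17}{80}\le\lim_{d\to\infty}\frac{t(d)}{d^2}\le\frac29 .$$
\end{thm}

\begin{proof}
(a) Put $m=d/5$, which is a multiple of $8$, and apply Proposition~\ref{pro-count} to the quintic of Lemma~\ref{lem-quintic}. We obtain a reduced curve of degree $d$ whose singularities are $2m=\frac25d$ nodes and
$$3m^2+3\binom m2+\frac{m^2}2+\frac{5m^2}{16}-\frac m2=\frac{85}{16}m^2-2m=\frac{17}{80}d^2-\frac25d$$
tacnodes.

(b) Fix $e\geq1$. For $d\ge e$, Lemma~\ref{lem-monotone} gives $t(d)\ge\lfloor d/e\rfloor^2\,t(e)$. Hence $\liminf t(d)/d^2\ge t(e)/e^2$ for every $e$, so $t(d)/d^2$ tends to $\sup_e t(e)/e^2$. This limit is at least $17/80$ by (a). It is at most $2/9$ by \eqref{eq-HI}, applied in even degrees.
\end{proof}

For an arbitrary degree $d$, rounding down to a multiple of $40$ and using Lemma~\ref{lem-monotone} gives the explicit estimate
$$t(d)\ge\frac{17}{80}d^2-17d .$$

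\begin{ex}
The first curve of the series has degree $40$, with $324$ tacnodes and $16$ nodes. For this curve the two sides of \eqref{eq-HI} are $3717$ and $3880$. A general pull-back of four pairwise bitangent conics has $300$ tacnodes in the same degree.
\end{ex}

Whether the limit in Theorem~\ref{thm-main} equals $2/9$ remains open. The two bounds differ by $7/720$.

\begin{thebibliography}{99}

\bibitem{CPS} A.~Calabri, D.~Paccagnan, E.~Stagnaro, \emph{Plane algebraic curves with many cusps, with an appendix by Eugenii Shustin}, Ann. Mat. Pura Appl. (4) 193 (2014), 909--921.

\bibitem{Ch} S.~V.~Chmutov, \emph{Examples of projective surfaces with many singularities}, J. Algebraic Geom. 1 (1992), 191--196.

\bibitem{GHK} T.~Gauthier, B.~Hutz, S.~Kaschner, \emph{Symmetrization of rational maps: arithmetic properties and families of Latt\`es maps of $\PP^k$}, arXiv:1603.04887.

\bibitem{GS} G.-M.~Greuel, E.~Shustin, \emph{Plane algebraic curves with prescribed singularities}, arXiv:2008.02640.

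\bibitem{Hi} A.~Hirano, \emph{Construction of plane curves with cusps}, Saitama Math. J. 10 (1992), 21--24.

\bibitem{Hz} F.~Hirzebruch, \emph{Singularities of algebraic surfaces and characteristic numbers}, The Lefschetz Centennial Conference, Part I, Contemp. Math. 58 (1986), 141--155.

\bibitem{Iv} K.~Ivinskis, \emph{Normale Fl\"achen und die Miyaoka--Kobayashi-Ungleichung}, Diplomarbeit, Bonn, 1985.

\bibitem{La} A.~Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. (3) 86 (2003), 358--396.

\bibitem{Mil} J.~Milnor, \emph{On Latt\`es maps}, in: Dynamics on the Riemann Sphere, Eur. Math. Soc., Z\"urich, 2006, 9--43.

\bibitem{Miy} Y.~Miyaoka, \emph{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. 268 (1984), 159--171.

\bibitem{Na} I.~Naruki, \emph{Some invariants for conics and their applications}, Publ. Res. Inst. Math. Sci. 19 (1983), 1139--1151.

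\bibitem{Ro} J.~Ro\'e, \emph{Tacnodes and cusps}, arXiv:math/9905001.

\bibitem{Ue} T.~Ueda, \emph{Complex dynamical systems on projective spaces}, in: Chaotic Dynamical Systems, 1993, 120--138.

\end{thebibliography}

\end{document}
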